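\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tP}{\tilde P}
\newcommand{\tM}{\tilde M}

\begin{document}

\begin{center}
\textbf{\Large Factorization of the correlation functions of the open XXZ spin 1/2 chain with general boundary fields}

\bigskip
Claude. Autonomous unpublished manuscript
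\end{center}

\begin{abstract}
We prove that the correlation functions of the open XXZ spin 1/2 chain factorize. The two boundary fields are not related by any constraint, the length is arbitrary, and the state is any non-degenerate eigenstate. The mean value of every local operator is expressed as a polynomial in three functions of one spectral parameter and three functions of two spectral parameters. The coefficients depend on the anisotropy and on the field at the first site, but not on the length, on the other field or on the state, so that the formulae persist on the half-infinite chain. They hold as written for generic anisotropy and field, and as limits otherwise. The six functions are obtained from the transfer matrix eigenvalue by solving linear systems, without Bethe roots. This gives a boundary counterpart of the theorem of Jimbo, Miwa and Smirnov.
\end{abstract}

\tableofcontents

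\section{Introduction}

Correlation functions of the open XXZ chain were first obtained, as multiple integrals, for boundary fields along the $z$-axis \cite{JimKKKM95,KitKMNST07}. Niccoli and Terras \cite{NicT22} allowed a general field at site 1, under two restrictions. The field at site $N$ had to take a special value, and the local operator had to preserve the number of gauge-transformed $B$-operators. They later weakened the first restriction to a constraint between the two fields \cite{NicT24}, and removed the second one for a special field at site 1 \cite{NicT26}. For two unconstrained fields, the one-point functions of the boundary spins were computed recently in \cite{BarBR26}.

Much more is understood for the periodic chain. Its multiple integrals split into sums of products of single ones \cite{BooK01,BooJMST06}, and the theorem of Jimbo, Miwa and Smirnov \cite{JimMS09} explains why: all correlation functions are universal polynomials in a few functions of one or two variables. This is the main tool for evaluating them explicitly. We know of no such theorem in the presence of a boundary, even for longitudinal fields.

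Here we prove one, and neither restriction of \cite{NicT22} is needed. We introduce three one-point functions $G^z,G^+,G^-$ and three two-point functions $\omega,\Omega_0,\Omega_1$. The mean value of any local operator is a linear combination of antisymmetrized products of these six functions, or of their derivatives in the homogeneous case (Theorems~\ref{th-prod} and \ref{th-local}). The coefficients are rational functions, found by linear algebra once for all lengths and all states. The six functions themselves solve linear systems built on the transfer matrix eigenvalue (Theorem~\ref{th-six}).

The proof uses neither a construction of eigenstates nor a gauge transformation. We regard operators depending on several spectral parameters as differential forms, the differential being the commutator with the transfer matrix. Mean values of closed forms are multiplicative. For products of currents, this goes back to the $T\bar T$ argument \cite{Zam04,PozJT20}, and it was established for minors of any order in periodic chains by Fukai \cite{Fuk26}. One of our closed forms is the boundary version of Pozsgay's generalized current \cite{Poz20}. These currents are not sufficient, and the proof rests on two further facts. First, the reflection algebra contains two explicit quadratic 2-forms which are closed for every boundary field. Second, products of all these forms span the algebra modulo commutators and multiples of the transfer matrix. A property of this kind is conjectured in \cite{Fuk26} for the periodic Temperley--Lieb chain, and the idea of describing observables by cohomology is due to Smirnov and Nakayashiki \cite{Smi98,NakS01}. We obtain the spanning property from the cohomology of the Lie algebra $y\,\mathfrak{sl}_2[y]$ \cite{GarL76}.

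Section~\ref{sec-model} presents the model and expresses local operators through transfer matrices. The closed forms are constructed in section~\ref{sec-forms}, and their completeness is proved in section~\ref{sec-compl}. Section~\ref{sec-corr} contains the results on correlation functions. Three appendices give the explicit computations.

\section{The open spin-1/2 XXZ quantum chain}\label{sec-model}

We consider on $\mathcal H=(\mathbb C^2)^{\otimes N}$ the Hamiltonian
\begin{equation}
H=\sum_{n=1}^{N-1}\big[\sigma_n^x\sigma_{n+1}^x+\sigma_n^y\sigma_{n+1}^y+\Delta\,\sigma_n^z\sigma_{n+1}^z\big]+\vec h\cdot\vec\sigma_1+\vec h^\circ\cdot\vec\sigma_N .
\end{equation}
We write $[z]=z-z^{-1}$, $x(z)=z^2+z^{-2}$, $\kappa=[q]$ and $\delta=q+q^{-1}=2\Delta$, and we assume $q^4\neq1$. The field $\vec h$ is parametrized by $k=(k_P,k_M,k_B,k_C)$, with $k_P+k_M\ne0$, as
\begin{equation}
\vec h\cdot\vec\sigma=\frac{\kappa}{2(k_P+k_M)}\big[(k_P-k_M)\sigma^z+4k_C\,\sigma^++4k_B\,\sigma^-\big],
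\end{equation}
and $\vec h^\circ$ is parametrized in the same way by $k^\circ$.

\subsection{Reflection algebra}

Let
\begin{equation}
R(z)=\begin{pmatrix}[qz]&0&0&0\\0&[z]&\kappa&0\\0&\kappa&[z]&0\\0&0&0&[qz]\end{pmatrix},\qquad
K(z)=\begin{pmatrix}k_Pz+k_M/z&k_C[z^2]\\k_B[z^2]&k_P/z+k_Mz\end{pmatrix},
\end{equation}
and let $K^\circ$ be the matrix $K$ with parameters $k^\circ$. We have $K(z)K(1/z)=\det K(z)=\mathsf D(x(z))$, where
\begin{equation}
\mathsf D(X)=k_P^2+k_M^2+k_Pk_MX-k_Bk_C(X^2-4).
\end{equation}
For inhomogeneity parameters $w_1,\dots,w_N$ and $v=q^{-1/2}\zeta$, the boundary monodromy matrix is
\begin{equation}\label{U}
\cU_a(\zeta)=R_{a1}(v/w_1)\cdots R_{aN}(v/w_N)\,K^\circ_a(v)\,R_{aN}(vw_N)\cdots R_{a1}(vw_1).
\end{equation}
It satisfies the reflection equation \cite{Skl88}
\begin{equation}\label{RE}
R_{ab}(\tfrac{\zeta_1}{\zeta_2})\,\cU_a(\zeta_1)\,R_{ab}(\tfrac{\zeta_1\zeta_2}{q})\,\cU_b(\zeta_2)
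=\cU_b(\zeta_2)\,R_{ab}(\tfrac{\zeta_1\zeta_2}{q})\,\cU_a(\zeta_1)\,R_{ab}(\tfrac{\zeta_1}{\zeta_2}).
\end{equation}
With $u=q^{1/2}\zeta$, we define four operators $P,M,B,C$ by
\begin{equation}\label{PMBC}
[u^2]\,\cU(\zeta)=\begin{pmatrix}uP-u^{-1}M&B\\C&uM-u^{-1}P\end{pmatrix}.
\end{equation}
The transfer matrix is then linear in the boundary parameters:
\begin{equation}
\cT=\tr_a\big[K_a(u)\,\cU_a(\zeta)\big]=k_PP+k_MM+k_BB+k_CC\equiv t_k .
\end{equation}
We also write $t_a$ for the operator $a\in\{P,M,B,C\}$.

These operators are polynomials in $X=x(\zeta)$. Indeed, for $N=0$ one finds $P=k_P^\circ X+k_M^\circ\delta$, $M=k_M^\circ X+k_P^\circ\delta$, $B=k_C^\circ(X^2-\delta^2)$ and $C=k_B^\circ(X^2-\delta^2)$. Multiplying out the two outer factors of \eqref{U} gives the recursion
\begin{equation}\label{rec}
[w^2]\,t_k(X)=(X-X^-)\,\cY_w(X)\,K(w)-(X-X^+)\,K(1/w)\,\cY_{1/w}(X).
\end{equation}
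Here $w=w_1$ and $X^\pm=x(q^{1/2}w^{\pm1})$. The matrices act on site 1, and $\cY_w(X)$ is the right hand side of \eqref{PMBC} for the chain of sites $2,\dots,N$, with $u$ replaced by $qw$.

From now on a numerical subscript on these operators labels the spectral parameter: $P_i=P(X_i)$, $X_i=x(\zeta_i)$, and $X_{ij}=X_i-X_j$. We set $(U\wedge V)_{ij}=U_iV_j-U_jV_i$ and
\begin{equation}
\tP=XP-\delta M,\qquad \tM=XM-\delta P .
\end{equation}
Since the $t_k(X)$ commute for every fixed $k$ \cite{Skl88},
\begin{equation}\label{pencil}
[U_i,V_j]=[U_j,V_i]\qquad\text{for all } U,V\in\{P,M,B,C\}.
\end{equation}
The other consequences of \eqref{RE} are (see appendix~\ref{app-rel})
\begin{equation}\label{rel}
\begin{aligned}
X_{ij}[P_i,M_j]&=\kappa\,(B\wedge C)_{ij},&\qquad X_{ij}[P_i,B_j]&=q^{-1}\kappa\,(B\wedge\tP)_{ij},\\
X_{ij}[B_i,C_j]&=\kappa\,(\tP\wedge\tM)_{ij},& X_{ij}[M_i,B_j]&=-q\kappa\,(B\wedge\tM)_{ij},
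\end{aligned}
\end{equation}
and their images under the flip $P\leftrightarrow M$, $B\leftrightarrow C$. Up to normalization, this is the current algebra of \cite{BasS10}.

\subsection{Spectral equations}\label{sec-spec}

Let
\begin{equation}
\Pi_{12}=\Pi(X_1,X_2)=X_{12}^2-\kappa^2(X_1X_2-\delta^2)
=[\tfrac{q\zeta_1}{\zeta_2}]\,[\tfrac{q\zeta_2}{\zeta_1}]\,[q\zeta_1\zeta_2]\,[\tfrac{q}{\zeta_1\zeta_2}],
\end{equation}
and $x_n=x(w_n)$, $X_n^\pm=x(q^{1/2}w_n^{\pm1})$. Unitarity of $R$ and $K^\circ$ gives
\begin{equation}\label{qdet}
[q^2w^2]\,[q^2w^{-2}]\;\cU(q^{1/2}w)\,\cU(q^{1/2}/w)=\mathsf d(w)\equiv[q^2w^2]\,[q^2w^{-2}]\det K^\circ(w)\prod_{n=1}^N\Pi(x(w),x_n).
\end{equation}
By induction from \eqref{rec}, $P$ and $M$ have degree at most $N+1$, while $B-k_C^\circ X^{N+2}$ and $C-k_B^\circ X^{N+2}$ have degree at most $N+1$. In the same way,
\begin{equation}\label{special}
B(\pm\delta)=C(\pm\delta)=0,\qquad P(\pm\delta)=\pm M(\pm\delta)=\delta\,(k_M^\circ\pm k_P^\circ)\prod_{n=1}^N\big(\pm(q^2+q^{-2})-x_n\big).
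\end{equation}
Finally,
\begin{equation}\label{node}
\cT(X_n^+)\,\cT(X_n^-)=\mathfrak d_n\,\mathsf D(x_n),\qquad \mathfrak d_n=\frac{\mathsf d(w_n)}{[qw_n^2]\,[qw_n^{-2}]}.
\end{equation}
For $n=1$ this follows from \eqref{rec} and \eqref{qdet}. The other cases follow because a permutation of generic $w_n$ is realized by a similarity transformation, which is the same for all four $t_a$. We call \emph{spectral equations} the conditions that these identities impose on an eigenvalue $\Lambda(X)$ of $\cT(X)$: its leading coefficient, its values at $\pm\delta$, and \eqref{node}.

We say that $\Lambda$ is \emph{simple} if $\Lambda(X_0)$ is an algebraically simple eigenvalue of $\cT(X_0)$ for generic $X_0$. This is the case for every non-degenerate level of a Hermitian $H$. We then denote by $\mathsf p$ the spectral projector, which has rank one, and we write $\moy{O}=\tr(\mathsf p\,O)$.

\subsection{Local operators in terms of transfer matrices}

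The following reconstruction is in the spirit of \cite{Wan00}.

\begin{lemma}\label{lem-inh}
Let $m\le N$, let $q,k,w_1,\dots,w_m$ be generic, and let $\mathfrak d_1\cdots\mathfrak d_m\neq0$. The $4^m$ operators
\begin{equation}\label{recon}
\prod_{j=1}^m\cT(X_j^+)^{-1}\cdot t_{a_1}(X_1^+)\cdots t_{a_m}(X_m^+)
\end{equation}
form a basis of the operators on the first $m$ sites. They depend only on $q,k,w_1,\dots,w_m$.
\end{lemma}

\begin{proof}
At $v=w_n$, the factor $R_{an}(v/w_n)$ of \eqref{U} is $\kappa$ times a permutation. Hence $t_k(X_n^+)=\mathsf W_n\mathsf Y_n(k)$. Here $\mathsf W_n$ is $\kappa$ times the monodromy matrix of the sites $n+1,\dots,N$, with site $n$ as auxiliary space, and $\mathsf Y_n(k)$ acts on the sites $1,\dots,n$. Since $\mathsf W_n$ commutes with $\mathsf Y_j$ for $j<n$, the operator \eqref{recon} equals
\[
\big(\mathsf Y_1(k)\cdots\mathsf Y_m(k)\big)^{-1}\,\mathsf Y_1(a_1)\cdots\mathsf Y_m(a_m).
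\]
At $q=1$, $\mathsf Y_n(k)$ is a nonzero multiple of the matrix $K(w_n)$ acting on site $n$. The map $k\mapsto K(w_n)$ is onto $\End(\mathbb C^2)$. The products therefore form a basis at $q=1$, hence for generic $q$.
\end{proof}

In the homogeneous chain $w_n=1$, the operator $\cT(\delta)=\Lambda(\delta)$ is a nonzero scalar. Put $t^z=P-M$, $t^+=C$ and $t^-=B$. These three operators vanish at $X=\delta$, and differentiation of \eqref{U} gives
\begin{equation}\label{deriv}
\partial_X\frac{\cT}{\Lambda}\bigg|_\delta=\frac{H-E}{\kappa^2},\qquad
\partial_X\frac{t^z}{\Lambda}\bigg|_\delta=\frac{\sigma_1^z}{\kappa(k_P+k_M)},\qquad
\partial_X\frac{t^\pm}{\Lambda}\bigg|_\delta=\frac{2\sigma_1^\pm}{\kappa(k_P+k_M)},
\end{equation}
where $E$ is the energy associated with $\Lambda$.

\begin{lemma}\label{lem-hom}
Every operator on the first $m\le N$ sites is a non-commutative polynomial in $H-E$ and the $\sigma_1^\alpha$, which does not depend on $N$, $k^\circ$ or $E$.
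\end{lemma}

\begin{proof}
Suppose that this holds for the first $n<m$ sites. Up to operators on these sites, $[H-E,\sigma_n^z]$ equals $2i(\sigma_n^x\sigma_{n+1}^y-\sigma_n^y\sigma_{n+1}^x)$. Anticommutators with $\sigma_n^x$ and $\sigma_n^y$ then produce $\sigma_{n+1}^y$ and $\sigma_{n+1}^x$.
\end{proof}

\section{Closed forms and their mean values}\label{sec-forms}

\subsection{A factorization lemma}

We call \emph{$j$-form} an antisymmetric operator-valued function of $j$ spectral parameters. The product of a $j$-form and an $l$-form is
\begin{equation}
(\alpha\wedge\beta)(\zeta_1,\dots,\zeta_{j+l})=\sum_{|I|=j}\pm\,\alpha(\zeta_I)\,\beta(\zeta_{I^c}),
\end{equation}
with the sign of the shuffle. The differential
\begin{equation}
\dd\alpha=\cT\wedge\alpha-(-1)^j\alpha\wedge\cT=\sum_{i=1}^{j+1}(-1)^{i-1}\big[\cT_i\,,\,\alpha(\dots,\widehat{\zeta_i},\dots)\big]
\end{equation}
is a graded derivation. A product of closed forms is therefore closed. The next lemma extends the determinant formula of \cite{Fuk26} to forms of any degree.

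\begin{lemma}\label{lem-fact}
If $\Lambda$ is simple and $\alpha,\beta$ are closed, then $\moy{\alpha\wedge\beta}=\moy\alpha\wedge\moy\beta$.
\end{lemma}

\begin{proof}
Let $\tau=\cT-\Lambda$ and $\beta'=(1-\mathsf p)\beta\,\mathsf p$. As $\tau\mathsf p=\mathsf p\tau=0$, closedness gives $\mathsf p\,\alpha\wedge\tau=0$ and $\tau\wedge\beta'=0$. Evaluate the second identity with one argument at a generic point $\zeta_0$, where $\tau_0$ is invertible on the range of $1-\mathsf p$. This gives $\beta'=\tau\wedge\gamma$ with $\gamma=\tau_0^{-1}\beta'(\zeta_0,\cdot)$. Hence $\mathsf p\,\alpha\wedge\beta'=0$, which is the statement.
\end{proof}

\subsection{Construction of the closed forms}

By \eqref{pencil}, the 1-forms $t^z,t^+,t^-$ are closed. We now construct three closed forms which are quadratic in the $t_a$. Define
\begin{align}
s_{12}&=P_1M_2+M_1P_2,\\
\cN_{12}&=(q^2+q^{-2})(P_1P_2+M_1M_2)-\frac{X_1+X_2}{\delta}\,s_{12}+B_1C_2+C_1B_2 .
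\end{align}
Both operators are symmetric in $1,2$, again by \eqref{pencil}.

\begin{proposition}\label{prop-S}
The 2-forms
\begin{equation}\label{S}
S^{(0)}_{12}=X_{12}\,\frac{\cN_{12}}{\Pi_{12}},\qquad
S^{(1)}_{12}=X_{12}\Big[(X_1+X_2)\frac{\cN_{12}}{\Pi_{12}}+\frac{s_{12}}{\delta}\Big]
\end{equation}
are closed for every $k$. On the curve $\Pi_{12}=0$, parametrized by $X_1=x(q^{1/2}w)$ and $X_2=x(q^{1/2}/w)$, one has $\cN_{12}=2\,\mathsf d(w)$.
\end{proposition}

The proof is given in appendix~\ref{app-S}.

The last form is obtained, as in \cite{Poz20}, by adding two sites to the chain. Fix $\zeta_2$, and let $\mathbb T_w(\zeta_1)$ act on $O_b\in\End(\mathbb C^2_b\otimes\mathcal H)$ by
\begin{equation}
\mathbb T_w(\zeta_1)\,O_b=\tr_a\Big[R_{ab}(\tfrac{v_1}{w})\,\cU_a(\zeta_1)\,R_{ab}(v_1w)\;O_b\;R_{ab}(\tfrac{\zeta_2}{\zeta_1})\,K_a(u_1)\,R_{ab}(\tfrac1{q\zeta_1\zeta_2})\Big].
\end{equation}
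Identify $\End(\mathbb C^2_b)$ with two sites, and use the crossing relation $\sigma_b^yR_{ab}^{t_b}(z)\sigma_b^y=-R_{ab}(1/(qz))$. Then $\mathbb T_w$ becomes the transfer matrix of the \emph{enlarged chain}, with inhomogeneities $(q^{1/2}\zeta_2)^{-1},w,w_1,\dots,w_N$. In particular the $\mathbb T_w(\zeta_1)$ commute for fixed $w$.

At $w=w_*\equiv q^{-1/2}\zeta_2$, we have
\begin{equation}\label{intertw}
\mathbb T\,\cU_b(\zeta_2)=\Pi_{12}\,\cU_b(\zeta_2)\,\cT_1,\qquad
\tr_b\big[K_b(u_2)\,\mathbb TO_b\big]=\Pi_{12}\,\cT_1\tr_b\big[K_b(u_2)O_b\big].
\end{equation}
The first identity uses \eqref{RE}. The second one uses the cyclicity of the trace and the reflection equation for the matrix $K(1/z)$. Both also use unitarity and the identity
\[
\tr_a\big[R_{ab}(z/q)\,Z_a\,R_{ab}(1/(qz))\big]=[qz]\,[q/z]\,\tr Z .
\]
With $\dot{\mathbb T}=w\partial_w\mathbb T_w|_{w=w_*}$, we define
\begin{equation}\label{J}
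J_{12}=J(\zeta_1,\zeta_2)=\frac1\kappa\bigg(\frac{\tr_b\big[K_b(u_2)\,\dot{\mathbb T}(\zeta_1)\,\cU_b(\zeta_2)\big]}{\Pi_{12}}+\frac{2[w_*^2]}{X_1-x(w_*)}\,\cT_1\cT_2\bigg).
\end{equation}
This is a linear combination of the products $t_a(X_1)t_{a'}(X_2)$, whose coefficients do not depend on $N$, $k^\circ$ or the $w_n$. The second term amounts to dividing $\mathbb T_w$ by $X_1-x(w)=[\zeta_1/w][\zeta_1w]$ before differentiating. It makes the coefficients regular at $q=1$.

\begin{proposition}\label{prop-J}
For every $\zeta_\mu$, the 1-form $J^\mu=J(\cdot,\zeta_\mu)$ is closed.
\end{proposition}

\begin{proof}
Take $\mu=2$. Differentiating the commutativity of $\mathbb T_w$ gives $[\dot{\mathbb T}(\zeta_1),\mathbb T(\zeta_3)]=[\dot{\mathbb T}(\zeta_3),\mathbb T(\zeta_1)]$. Apply both sides to $\cU_b(\zeta_2)$ and take the trace with $K_b(u_2)$. By \eqref{intertw}, we get $[J_{12},\cT_3]=[J_{32},\cT_1]$.
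\end{proof}

\section{Completeness of the closed forms}\label{sec-compl}

An \emph{ordered monomial} in a set of points is a product of one operator $t_a$ at each of these points, taken in increasing order of the labels.

\begin{proposition}\label{prop-compl}
Every ordered monomial $t_{a_1}(X_1)\cdots t_{a_m}(X_m)$ is a linear combination of operators of the following types:
\begin{enumerate}
\item $\cT_j\,O$ and $[\cT_j,O]$, where $O$ is an ordered monomial in the points other than $j$;
\item $(J^{\mu_1}\wedge\dots\wedge J^{\mu_r}\wedge\alpha)(\zeta_I)$, where $\{1,\dots,m\}=\{\mu_1,\dots,\mu_r\}\sqcup I$ and $\alpha$ is a wedge product of forms $t^z,t^\pm,S^{(0)},S^{(1)}$.
\end{enumerate}
The coefficients are rational functions of $q^{1/2},k,\zeta_1,\dots,\zeta_m$. They do not depend on $N$, $k^\circ$ or the $w_n$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Reduction to $q=1$}

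The relations \eqref{rel} form a linear system for the products $t_a(X_2)t_{a'}(X_1)$, with matrix $1+O(\kappa)$. Any product of operators at distinct points can thus be expanded on ordered monomials, with coefficients regular at $q^{1/2}=1$. We apply this to the operators of the proposition, with $[\cT_j,O]$ divided by $\kappa$. We obtain vectors with $4^m$ components, and it is enough to show that they span at $q^{1/2}=1$ for one value of $k$. We choose $k$ such that $k_P+k_M\ne0$ and $\mathsf D$ has two distinct roots $\varphi_1,\varphi_2$.

At $q=1$ the $t_a(i)\equiv t_a(X_i)$ become commuting variables, and $\kappa^{-1}[\cT_j,\cdot]$ becomes a derivation $\partial_j$. We now let $\dd$ denote the differential built from the $\partial_j$. The limits of $S^{(r)}$ and $J^\mu$ are closed. Indeed, by Lemma~\ref{lem-inh} the ordered monomials in three generic points are linearly independent in a suitable chain, so Propositions~\ref{prop-S} and \ref{prop-J} hold coefficient by coefficient.

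Let $\mathsf Q=XPM-P^2-M^2-BC$, whose gradient with respect to $(P,M,B,C)$ is $(\tM,\tP,-C,-B)$. The relations \eqref{rel} become
\begin{equation}\label{poisson}
\partial_j\,t_{k'}(i)=-\frac{\det\big(k,k',\nabla\mathsf Q(j),\nabla\mathsf Q(i)\big)}{X_{ji}}.
\end{equation}
Since the multiples of $\cT_j$ are among our operators, we may set all $\cT_j$ to zero. On the hyperplane $\cT=0$, the discriminant of $\mathsf Q$ is proportional to $\mathsf D(X)$. Hence there are coordinates $h=(h_1,h_2,h_3)$, which are constant linear combinations of $t^z,t^\pm$, such that
\begin{equation}
\mathsf Q=\sum_{a=1}^3p_a(X)\,h_a^2,\qquad p_1=X-\varphi_1,\quad p_2=X-\varphi_2,\quad p_3=1 .
\end{equation}
With $\ell_a=p_ah_a$ and a constant $c\ne0$, equation \eqref{poisson} reads
\begin{equation}\label{flow}
\partial_j\,h(i)=c\,\frac{\ell(j)\times\ell(i)}{X_j-X_i}.
\end{equation}
In particular, every expression $\partial_jO$ vanishes on the \emph{stationary solutions} $h_a(i)=n_a/p_a(X_i)$, for any $n\in\mathbb C^3$.

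Set $\mathsf Q_{12}=\sum_ap_a(X_1)h_a(1)h_a(2)$. As $\zeta_2\to\zeta_1$, we have
\begin{equation}\label{poles}
S^{(r)}_{12}=-\frac{2(2X_1)^r\mathsf Q_{12}}{X_{12}}+O(1),\qquad
J_{12}=-\frac{4\,\mathsf D(X_1)\mathsf Q_{12}}{X_{12}^2}+O(X_{12}^{-1}),\qquad J_{12}-J_{21}=O(1).
\end{equation}
The first formula is read from \eqref{S}. For the other two, we use
\[
\frac{R(q^{-1/2}e^\lambda)}{[e^\lambda]}=1+\kappa\Big(\frac{\vec\sigma\cdot\vec\sigma}{4\lambda}+O(\lambda)\Big)+O(\kappa^2).
\]
With $e^\lambda=\zeta_1/\zeta_2$, it gives $J_{12}=\tr\big[(\cU K)(\zeta_1)(\cU K)(\zeta_2)\big]/(2\lambda^2)+O(1)$ modulo $\cT$. The numerator is symmetric in $1,2$, and on the diagonal it equals $-2\,\mathsf D\,\mathsf Q/(X^2-4)$.

Let $\mathcal G_m$ be the span of the $\partial_jO$ and of the limits of the operators of type 2. We have to show that $\mathcal G_m$ is the whole $3^m$-dimensional space of multilinear polynomials in $h(1),\dots,h(m)$. For this question we may extend the field of coefficients. Note that $(J^{\mu_1}\wedge\dots\wedge J^{\mu_r}\wedge\dd\gamma)(\zeta_I)$ lies in $\mathcal G_m$ for any form $\gamma$, since the $J^\mu$ are closed.

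\subsection{Forms near a point}

Fix a generic point $\zeta_*$, and use the local coordinate $y=X-x(\zeta_*)$. We rescale $h_a$, $p_a$ and $\partial_j$ by constants so that $p_a=1$ at $y=0$ and $c=1$. To lowest order in the $y_i$, the derivations $\partial_j$ and the form $J$ become, up to a nonzero factor for the latter,
\begin{equation}\label{gaudin}
\partial_j^0\,h(i)=\frac{h(j)\times h(i)}{y_j-y_i},\qquad J^0_{12}=\frac{h(1)\cdot h(2)}{(y_1-y_2)^2}.
\end{equation}
These expressions are covariant under $SO_3$, and $J^0(\cdot,\mu)$ is closed for the differential $\dd_0$ built from the $\partial_j^0$.

We call a form \emph{regular} if it is multilinear in the $h(i)$ with coefficients holomorphic at $y_i=0$. For any function $g$,
\[
\dd(gh)_{12}=-\frac{g(y_1)-g(y_2)}{y_1-y_2}\;\ell(1)\times\ell(2).
\]
So $\dd$ preserves regular forms, and it is the sum of $\dd_0$ and of terms of higher degree in $y$. The same formula shows that polynomial forms with the differential $\dd_0$ make up the Chevalley--Eilenberg complex of the Lie algebra $y\,\mathfrak{sl}_2[y]$. The 1-forms $y^ih_a$ are dual to $y^{i+1}\mathfrak{sl}_2$.

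By the theorem of Garland and Lepowsky \cite{GarL76}, the $j$-th cohomology group of this Lie algebra is the irreducible $\mathfrak{sl}_2$-module of dimension $2j+1$, with extremal vector dual to $ye\wedge y^2e\wedge\dots\wedge y^je$, where $e$ is a root vector. In our notation, it is represented by the closed forms
\begin{equation}
V\beta=\prod_{1\le i<l\le j}(y_l-y_i)\;\beta\big(h(1),\dots,h(j)\big),\qquad \beta\in\mathsf H_j,
\end{equation}
where $\mathsf H_j$ is the space of symmetric traceless tensors of rank $j$.

\begin{lemma}\label{lem-normal}
Let $\alpha$ be a closed regular $j$-form. There exist a polynomial form $\gamma$ and an element $\beta\in\mathsf H_j$, depending linearly on $\alpha$, such that
\[
\alpha-\dd\gamma=V\beta+\text{terms of degree greater than }\tbinom j2 .
\]
If $\beta=0$, then $\alpha$ is exact as a formal power series.
\end{lemma}

\begin{proof}
The term of lowest degree of a closed form is $\dd_0$-closed. If its degree is not $\binom j2$, it equals some $\dd_0\gamma'$, and we remove it by subtracting $\dd\gamma'$. In degree $\binom j2$ the same step leaves a term $V\beta$. If $\beta=0$, the process continues indefinitely. A fixed homotopy for $\dd_0$ makes all choices linear.
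\end{proof}

The forms $S^{(r)}$ are not regular, but their pole can be removed. Let $f_r$ be a primitive of $-(2X)^r/(2\mathsf D(X))$ near $y=0$, and set
\begin{equation}
\hat S^{(r)}_{12}=S^{(r)}_{12}-f_r(X_2)\,J_{12}+f_r(X_1)\,J_{21},\qquad r=0,1 .
\end{equation}
This form is regular by \eqref{poles}. It is closed because $\partial_3J_{12}=\partial_1J_{32}$. In a wedge product, the added terms produce factors $f_r(X_\mu)J^\mu$. We may therefore use $\hat S^{(r)}$ in place of $S^{(r)}$ without leaving $\mathcal G_m$.

\begin{lemma}\label{lem-top}
Every $\beta\in\mathsf H_j$ arises, through Lemma~\ref{lem-normal}, from a linear combination with constant coefficients of wedge products of $h_1,h_2,h_3,\hat S^{(0)},\hat S^{(1)}$.
\end{lemma}

\begin{proof}
These products are the $h_A\wedge(\hat S^{(0)})^{r_0}\wedge(\hat S^{(1)})^{r_1}$ with $A\subset\{1,2,3\}$. Their generating series is
\[
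\frac{(1+t)^3}{(1-t^2)^2}=\sum_{j\ge0}(2j+1)\,t^j ,
\]
so there are $\dim\mathsf H_j$ of them in degree $j$. It is thus enough to show that no non-trivial combination $\alpha$ of them is exact. We show that $\alpha$ does not vanish on all stationary solutions.

On a stationary solution, $\alpha$ is a polynomial in the $2j$ functions $f_0(X_i),f_1(X_i)$, with coefficients algebraic in the $X_i$. These functions are algebraically independent over algebraic functions, since $f_0$ and $f_1$ are independent linear combinations of $\log(X-\varphi_1)$ and $\log(X-\varphi_2)$.

Choose a pair $(r_0,r_1)$ occurring in $\alpha$ with $r=r_0+r_1$ maximal, and let $\sum_Ac_Ah_A\neq0$ be the corresponding factor. The coefficient of $\prod_{i\le r_0}f_0(X_i)\prod_{r_0<i\le r}f_1(X_i)$ in $\alpha$ is a nonzero multiple of
\[
\Big(J^1\wedge\dots\wedge J^r\wedge\sum_Ac_Ah_A\Big)(\zeta_{r+1},\dots,\zeta_j).
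\]
By \eqref{poles}, its leading singularity as $X_{r+i}\to X_i$, for $i=1,\dots,r$, is a generically nonzero multiple of
\[
\sum_Ac_A\prod_{a\in A}n_a\;\det\big[1/p_a(X_l)\big]_{a\in A,\;2r<l\le j}.
\]
The monomials in $n$ are distinct, and the functions $1/p_a$ are linearly independent. Hence this sum is not identically zero.
\end{proof}

Now replace each $y_i$ by $\epsilon y_i$ and let $\epsilon\to0$. By Lemma~\ref{lem-top}, the leading terms of elements of $\mathcal G_m$ include
\begin{equation}\label{G0}
\partial_j^0O\qquad\text{and}\qquad\big(J^0(\cdot,\mu_1)\wedge\dots\wedge J^0(\cdot,\mu_r)\wedge V\beta\big)(y_I),\quad\beta\in\mathsf H_{|I|-r}.
\end{equation}
Proposition~\ref{prop-compl} is therefore a consequence of the following lemma.

\subsection{The $SO_3$-covariant problem}

\begin{lemma}
The elements \eqref{G0} span the multilinear polynomials in $h(1),\dots,h(m)$ over $\mathbb C(y_1,\dots,y_m)$.
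\end{lemma}

\begin{proof}
We proceed by induction on $m$, the case $m=0$ being trivial. It is enough to show that the leading terms, as $y_m\to\infty$, of elements of the span generate everything. Let $\mathsf E\simeq\mathsf H_1$ be the span of the $h_a(m)$. For $i<m$ we have $\partial_i^0h(m)\to0$, so we obtain all elements of $\partial_i^0O\otimes\mathsf E$.

By induction, it remains to obtain $(\Phi\wedge V\,\mathsf H_j)\otimes\mathsf E$, where $\Phi$ is a product of forms $J^0(\cdot,\mu)$ and all points are among the first $m-1$. For $j\ge1$ we have $\mathsf H_j\otimes\mathsf E=\mathsf H_{j+1}\oplus\mathsf H_j\oplus\mathsf H_{j-1}$, and for $j=0$ only the first summand is present. We treat the three summands in turn.

\emph{The summand $\mathsf H_{j+1}$.} Take $\Phi\wedge V\beta$ with $\beta\in\mathsf H_{j+1}$, and with $m$ added to $I$. The terms in which $y_m$ is an argument of $\Phi$ are $O(y_m^{-2})$. The others give the leading term $\pm y_m^j\,\Phi\wedge V\beta(\cdot,h(m))$.

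\emph{The summand $\mathsf H_j$.} The limit of $y_m\partial_m^0$ is $\sum_ah_a(m)\,\mathsf J_a$, where the $\mathsf J_a$ generate the rotations of $h(1),\dots,h(m-1)$. Since $\Phi$ is invariant, applying this operator to $\Phi\wedge V\beta$ with $\beta\in\mathsf H_j$ gives the middle summand.

\emph{The summand $\mathsf H_{j-1}$.} For $\beta\in\mathsf H_{j-1}$, consider the closed $j$-form $\chi=J^0(\cdot,m)\wedge V\beta$. It takes values in $\mathsf E$, and it is regular near $y=0$ for fixed $y_m\neq0$. The action of $\partial_i^0$ on $h(m)$ only adds terms of higher degree to the differential. The proof of Lemma~\ref{lem-normal} therefore applies, with an $SO_3$-equivariant homotopy. By homogeneity it gives
\[
\chi\equiv y_m^{-j-1}\,V\tilde\beta+O(y_m^{-j-2})\pmod{\text{exact forms}},
\]
where $\beta\mapsto\tilde\beta\in\mathsf H_j\otimes\mathsf E$ is equivariant. Exact forms vanish when all the $h(i)$ equal the same vector $n$. For this choice,
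\[
\chi=(n\cdot n)\,\beta(n,\dots,n)\,\det\big[(y_i-y_m)^{-2},1,y_i,\dots,y_i^{j-2}\big]_{1\le i\le j},
\]
and the determinant behaves as $\pm j\,y_m^{-j-1}\prod_{i<l}(y_l-y_i)$. So the map $\beta\mapsto\tilde\beta$ is nonzero, and by Schur's lemma its image is the summand $\mathsf H_{j-1}$. Multiplying by $\Phi$ ends the proof.
\end{proof}

\section{Correlation functions}\label{sec-corr}

For a simple eigenvalue $\Lambda$, we define the six functions
\begin{equation}\label{six}
G^a(\zeta)=\frac{\moy{t^a(X)}}{\Lambda(X)},\qquad
\omega(\zeta_1,\zeta_2)=\frac{\moy{J_{12}}}{\Lambda(X_1)\Lambda(X_2)},\qquad
\Omega_r(\zeta_1,\zeta_2)=\frac{\moy{S^{(r)}_{12}}}{\Lambda(X_1)\Lambda(X_2)},
\end{equation}
with $a\in\{z,+,-\}$ and $r\in\{0,1\}$. We call \emph{Wick monomial} in $\zeta_1,\dots,\zeta_m$ an expression
\begin{equation}\label{wick}
W=\Big(\omega(\cdot,\zeta_{\mu_1})\wedge\dots\wedge\omega(\cdot,\zeta_{\mu_r})\wedge G^{a_1}\wedge\dots\wedge G^{a_p}\wedge\Omega_0^{\wedge r_0}\wedge\Omega_1^{\wedge r_1}\Big)(\zeta_I),
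\end{equation}
where $\{\mu_1,\dots,\mu_r\}$ and $I$ are disjoint subsets of $\{1,\dots,m\}$. The constant 1 is included. For $r_0=r_1=0$, the expression \eqref{wick} is a determinant, and the powers of $\Omega_0$ and $\Omega_1$ are multiples of Pfaffians.

\subsection{Factorization in the finite chain}

\begin{theorem}\label{th-prod}
For every $a_1,\dots,a_m\in\{P,M,B,C\}$ there are rational functions $c_W$ of $q^{1/2},k,\zeta_1,\dots,\zeta_m$ such that
\begin{equation}\label{main}
\frac{\moy{t_{a_1}(X_1)\cdots t_{a_m}(X_m)}}{\Lambda(X_1)\cdots\Lambda(X_m)}=\sum_Wc_W\,W
\end{equation}
for every length $N$, every $k^\circ$, all inhomogeneities and every simple eigenvalue $\Lambda$. The sum runs over the Wick monomials in $\zeta_1,\dots,\zeta_m$.
\end{theorem}

\begin{proof}
Take the mean value of the decomposition of Proposition~\ref{prop-compl}. The commutators do not contribute. A term $\cT_jO$ gives $\Lambda(X_j)\moy{O}$, to which we apply the theorem for $m-1$ points. By Lemma~\ref{lem-fact} and Propositions~\ref{prop-S} and \ref{prop-J}, an operator of type 2 gives a Wick monomial times $\prod_j\Lambda(X_j)$.
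\end{proof}

\begin{theorem}\label{th-local}
Let $O$ be any operator on the first $m$ sites.
\begin{enumerate}
\item In the inhomogeneous chain, under the assumptions of Lemma~\ref{lem-inh}, $\moy O$ is a linear combination of the Wick monomials in $q^{1/2}w_1,\dots,q^{1/2}w_m$. The coefficients are rational functions of $q^{1/2},k,w_1,\dots,w_m$.
\item In the homogeneous chain, $\moy O=F_O$, where $F_O$ is a polynomial in finitely many Taylor coefficients of $G^z$, $G^\pm$, $\Pi\,\omega$, $\Pi\,\Omega_0$ and $\Pi\,\Omega_1$ at the point where all arguments equal $q^{1/2}$. The coefficients of $F_O$ are rational functions of $q^{1/2}$ and $k$.
\end{enumerate}
In both cases the same formula holds for all $N\ge m$, all $k^\circ$ and all simple eigenvalues, as long as the parameters lie outside a proper algebraic subset which depends only on $m$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{lem-inh} and Theorem~\ref{th-prod}.

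For the second one, let $F$ denote the left hand side of \eqref{main}, for any number $l$ of points. By Lemma~\ref{lem-hom} and \eqref{deriv}, $\moy O$ is a universal linear combination of derivatives $\partial_{X_1}\cdots\partial_{X_l}F$ at $X_i=\delta$. It is therefore enough to treat the Taylor coefficients $F_\nu$ of $F$ in the variables $\zeta_i-q^{1/2}$.

The functions listed in the statement are holomorphic at the expansion point. Clearing denominators in \eqref{main} gives $\mathcal P F=F'$. Here $\mathcal P\neq0$ is a polynomial in the $\zeta_i$, and $F'$ is a polynomial in the $\zeta_i$ and in these functions, both with coefficients in $\mathbb C[q^{1/2},k]$. Order the exponents by total degree, then lexicographically, and let $\nu_0$ be the smallest exponent occurring in $\mathcal P$. Then $F'_{\nu_0+\nu}$ equals $\mathcal P_{\nu_0}F_\nu$ plus a linear combination of the finitely many $F_{\nu'}$ with $\nu'<\nu$. This determines every $F_\nu$ recursively whenever $\mathcal P_{\nu_0}\ne0$.
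\end{proof}

For example, $\moy{\sigma_1^z}=\kappa(k_P+k_M)\,\partial_XG^z|_{X=\delta}$.

\begin{rem}
The projector $\mathsf p$ of a simple eigenvalue is analytic in the parameters. At the excluded values of $\Delta$ and $\vec h$, the mean value $\moy O$ is therefore the limit of $F_O$. Derivatives of the six functions with respect to $q$ and $k$ may appear in this limit.
\end{rem}

\subsection{Factorization in the half-infinite chain}

\begin{corollary}
Fix $q$ and $k$ outside the excluded sets of Theorem~\ref{th-local}(2). Let $\moy{\cdot}_\infty$ be a limit, on all local operators, of eigenstates with simple eigenvalues of homogeneous chains whose length tends to infinity. The fields $\vec h^\circ$ are arbitrary. Then the Taylor coefficients entering $F_O$ converge, and $\moy O_\infty=F_O$ for every local operator $O$.
\end{corollary}

\begin{proof}
We show that these Taylor coefficients are mean values of fixed local operators. Let $\check R$ be $R$ times the permutation. In the homogeneous chain,
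\[
t_k=\tr_a\big[K_a(u)\,\check R_{a1}\check R_{12}\cdots\check R_{N-1,N}\,K^\circ_N(v)\,\check R_{N-1,N}\cdots\check R_{12}\check R_{a1}\big],
\]
where $\check R=\check R(v)$ is a scalar at $v=1$. Give each bond its own variable $v$. If the variable of the bond $(j,j+1)$ equals 1, the sites beyond $j$ contribute a factor which commutes with the rest and does not depend on $k$. This factor drops out of $\cT^{-1}t_a$ and of $t_a\cT^{-1}$.

A Taylor monomial of degree less than $n$ misses the variable of one of the first $n$ bonds. So the Taylor coefficients of order less than $n$ of these two operators act on the first $n$ sites, and they do not depend on $N>n$ or on $k^\circ$. We conclude by writing the normalized mean value of $t_a(X_1)t_{a'}(X_2)$ as $\moy{(\cT^{-1}t_a)(X_1)\,(t_{a'}\cT^{-1})(X_2)}$.
\end{proof}

\subsection{The six functions in terms of the eigenvalue}

We say that $\Lambda$ is \emph{regular} if the only polynomial $p$ of degree at most $N+1$ satisfying
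\begin{equation}\label{hom}
p(\pm\delta)=0,\qquad\Lambda(X_n^-)\,p(X_n^+)+\Lambda(X_n^+)\,p(X_n^-)=0,\quad 1\le n\le N,
\end{equation}
is zero. This means that the Jacobian of the spectral equations does not vanish at $\Lambda$.

For generic parameters, $\cT$ has $2^N$ distinct eigenvalues, and these are exactly the solutions of the spectral equations \cite{FalKN14,KitMN14}. The latter amount to $N$ quadratic equations in $N$ unknowns. By B\'ezout's inequality every solution has multiplicity one, so that all eigenvalues are then simple and regular.

\begin{theorem}\label{th-six}
Let the inhomogeneities be generic and let $\Lambda$ be simple and regular.
\begin{enumerate}
\item The polynomials $\moy{t_a}=\partial\Lambda/\partial k_a$ and $\partial\Lambda/\partial w_n$ are the unique solutions of the spectral equations linearized with respect to $k_a$ and to $w_n$.
\item For generic $\zeta_2$, one has
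\begin{equation}
\kappa\,\omega(\zeta_1,\zeta_2)=\frac{p(X_1)}{\Pi_{12}\,\Lambda(X_1)}+\frac{2[w_*^2]}{X_1-x(w_*)} .
\end{equation}
Here $p$ is the unique solution of the spectral equations of the enlarged chain, linearized with respect to $\log w$ at $w_*$ around the eigenvalue $\Pi(X,X_2)\Lambda(X)$.
\item For generic $Y$, the function $g_r(X)=\moy{S^{(r)}(X,Y)}$ is the unique rational function with the following properties. Its only poles are simple poles at $\Pi(X,Y)=0$, with the residues given by Proposition~\ref{prop-S}. Its values at $\pm\delta$ are given by \eqref{S} and \eqref{special} in terms of $\moy{P(Y)}$ and $\moy{M(Y)}$. At infinity,
\[
g_r(X)=r\,X^{N+2}\moy{k_C^\circ C(Y)+k_B^\circ B(Y)}+O(X^{N+1}).
\]
Finally, for $1\le n\le N$,
\begin{align}
\Lambda(X_n^-)\,g_0(X_n^+)+\Lambda(X_n^+)\,g_0(X_n^-)&=\mathfrak d_n\,b_n/\delta,\label{g0}\\
\Lambda(X_n^-)\,g_1(X_n^+)+\Lambda(X_n^+)\,g_1(X_n^-)&=\mathfrak d_n\big(x_nb_n+[w_n^2]^2\Lambda(Y)\big),\label{g1}
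\end{align}
where, with $\phi_n=(Y-X_n^+)(Y-X_n^-)$,
\begin{equation}
b_n=[w_n^2]\,\phi_n\,w_n\partial_{w_n}\frac{\Lambda(Y)}{\phi_n}+(x_nk_P+2k_M)\moy{P(Y)}+(x_nk_M+2k_P)\moy{M(Y)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For the first statement, differentiate the operator identities of section~\ref{sec-spec} and take mean values. The difference of two solutions satisfies \eqref{hom}.

For the second one, differentiate the same identities for $\mathbb T_w$. Apply them to $\cU_b(\zeta_2)$, take the trace with $K_b(u_2)$, and use \eqref{intertw}. This shows that $p=\moy{\tr_b[K_b\dot{\mathbb T}\cU_b]}/\Lambda(X_2)$ solves the linearized system. For each of the two new sites, one of the points $X^\pm$ is $X_2$ and the other is a root of $\Pi(\cdot,X_2)$. The two corresponding equations force the difference of two solutions to be divisible by $\Pi(\cdot,X_2)$, and the quotient satisfies \eqref{hom}.

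In the third statement, the behaviour at infinity follows from \eqref{S} and from the degrees given in section~\ref{sec-spec}. The terms $X\,s$ cancel in $S^{(1)}$. Equations \eqref{g0} and \eqref{g1} are proved in appendix~\ref{app-node}. The difference of two solutions is again a polynomial satisfying \eqref{hom}.
\end{proof}

Theorems~\ref{th-local} and \ref{th-six} together give every correlation function in terms of $\Lambda$ alone. For a simple eigenvalue of the homogeneous chain, the six functions are the limits of these solutions as $w_n\to1$. A related characterization by discrete functional equations was used for the periodic chain in \cite{AufK12}.

\section{Conclusion}

We have shown that all local correlation functions of the open XXZ chain with unconstrained boundary fields reduce to six functions of at most two variables, and that these functions are determined by the transfer matrix eigenvalue. The reduction is algebraic. It is the same in the massive and massless regimes, for ground states and excited states, and in finite and half-infinite volume.

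Several questions are not settled here. We have not determined the exceptional values of $\Delta$ and $\vec h$ at which the formulae must be read as limits. The proof does not exclude that they contain the isotropic point or the longitudinal fields. The coefficients $c_W$ are obtained by solving finite linear systems, and we have no closed formula for them. We have not evaluated the six functions in the ground state of the half-infinite chain, which requires control of the zeros of $\Lambda$ as $N\to\infty$. Finally, Lemma~\ref{lem-fact} concerns single eigenstates, so that thermal states would need a further argument.

\appendix

\section{The commutation relations}\label{app-rel}

Let $A=uP-M/u$ and $D=uM-P/u$. Set $a_+=[\zeta_1\zeta_2]$, $b_+=[\zeta_1\zeta_2/q]$, $a_-=[q\zeta_1/\zeta_2]$ and $b_-=[\zeta_1/\zeta_2]$, so that $a_+b_-=X_{12}$. Three entries of \eqref{RE} read
\begin{align*}
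a_+[A_1,A_2]&=-\kappa\,(B\wedge C)_{12},\\
X_{12}\,A_2B_1&=a_-b_+\,B_1A_2-\kappa\,B_2\,(b_+A_1+b_-D_1),\\
X_{12}\,[B_1,C_2]&=\kappa\,D_2\,(b_+A_1+b_-D_1)-\kappa\,(b_-A_1+b_+D_1)\,A_2 .
\end{align*}
We have $a_-b_+=X_1-x(\zeta_2/q)$ and
\[
b_+A_1+b_-D_1=q^{-1/2}\zeta_2\,\tP_1+q^{1/2}\zeta_2^{-1}\tM_1 .
\]
By \eqref{pencil}, $[A_1,A_2]=-b_-[P_1,M_2]$, so the first entry gives the relation for $[P,M]$. The second entry is a combination of $\zeta_2$ and $\zeta_2^{-1}$ whose coefficients are functions of $X_1,X_2$. These coefficients give the relations for $[P,B]$ and $[M,B]$. By \eqref{pencil}, the right hand side of the third entry is $\kappa$ times
\begin{equation}\label{PMtilde}
(X_1X_2-\delta^2)(P\wedge M)_{12}-\delta X_{12}(P_1P_2-M_1M_2)=(\tP\wedge\tM)_{12}.
\end{equation}
The flip is conjugation by $\sigma^x$ in the auxiliary spaces, which preserves \eqref{RE}.

\section{Proof of Proposition~\ref{prop-S}}\label{app-S}

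In the algebra of forms, \eqref{pencil} says that $P,M,B,C$ anticommute and have square zero. Moreover $(XU\wedge V+V\wedge XU)_{ij}=X_{ij}[U_i,V_j]$. Hence \eqref{rel} implies
\begin{equation}\label{formrel}
\begin{aligned}
&\tP\wedge B=-q^{-2}B\wedge\tP,\qquad\tM\wedge B=-q^2B\wedge\tM,\qquad\tP\wedge\tM=-\tM\wedge\tP,\\
&\tM\wedge\tM=-\tP\wedge\tP=\kappa\delta\,B\wedge C,
\end{aligned}
\end{equation}
together with the flipped relations. Set
\[
\rho_1=\frac{qX_1-q^{-1}X_2}{\kappa\delta},\qquad\rho_2=\frac{qX_2-q^{-1}X_1}{\kappa\delta},\qquad\pi=1-\rho_1\rho_2=\frac{\Pi_{12}}{\kappa^2\delta^2},
\]
so that $\kappa(\rho_1-\rho_2)=X_{12}$, and define
\[
\mathcal D=q^2P_1P_2+q^{-2}M_1M_2-\rho_1P_1M_2-\rho_2M_1P_2+B_1C_2 .
\]
From \eqref{rel} and \eqref{PMtilde} we find
\[
\cN_{12}=2\mathcal D+\frac{\Pi_{12}}{\kappa X_{12}}\,(P\wedge M)_{12}.
\]
On the curve $\Pi_{12}=0$ we have $\rho_1=\rho_2^{-1}=w^2$, and $\mathcal D$ is the upper left entry of \eqref{qdet}. This proves the last assertion of the proposition.

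Let $\theta_{12}=X_{12}\mathcal D/\Pi_{12}$. We shall prove that
\begin{equation}\label{master}
[U_3,\theta_{12}]=Z_2^U-Z_1^U\qquad\text{for }U=P\text{ and }U=B,
\end{equation}
where, for $\{i,j,l\}=\{1,2,3\}$,
\[
Z_j^P=\frac{B_iP_jC_l-B_lP_jC_i}{q\delta\,X_{il}},\qquad
Z_j^B=\frac{(B\wedge\tP)_{il}\,M_j+(B\wedge\tM)_{il}\,P_j}{\delta\,X_{il}} .
\]
Both expressions are symmetric in $i$ and $l$.

\paragraph{The case $U=P$.}
Put $F_r=q^{-2}M_r-\rho_rP_r$ and $\Theta^{(r)}=\tM+\rho_r\tP$ for $r=1,2$. Then
\[
\frac{[P_3,\mathcal D]}{\kappa}=\frac{F_1(B\wedge C)_{32}}{X_{32}}+\frac{(B\wedge C)_{31}F_2}{X_{31}}+\frac{(B\wedge\tP)_{31}C_2}{qX_{31}}+\frac{B_1(\tP\wedge C)_{32}}{qX_{32}} .
\]
We move each $B$ to the left and each $C$ to the right, by means of
\[
X_{1j}[F_1,B_j]=-q^{-1}\kappa\,(B\wedge\Theta^{(1)})_{1j},\qquad X_{2j}[F_2,C_j]=-q^{-1}\kappa\,(\Theta^{(2)}\wedge C)_{2j}.
\]
We then use $\kappa(\Theta^{(1)}-\Theta^{(2)})=X_{12}\tP$, the identity
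\[
X_{12}F_1+q^{-1}\kappa\,\Theta_1^{(1)}=-q^{-1}\kappa\delta\pi\,P_1,
\]
and its image under $1\leftrightarrow2$. The operator standing between $B_i$ and $C_l$ is found to vanish for $\{i,l\}=\{1,2\}$. It equals
\[
\mp\frac{\kappa\delta\pi\,P_1}{qX_{12}X_{23}}\ \text{ for }(i,l)=(2,3),(3,2),\qquad
\pm\frac{\kappa\delta\pi\,P_2}{qX_{12}X_{13}}\ \text{ for }(i,l)=(1,3),(3,1).
\]
This is \eqref{master} for $U=P$.

\paragraph{The case $U=B$.}
Write $\mathcal D=V_1V_2+B_1C_2+q^{-2}\pi M_1M_2$, with $V_1=qP_1-q^{-1}\rho_2M_1$ and $V_2=qP_2-q^{-1}\rho_1M_2$. With $\Xi^{(r)}=\tP+\rho_r\tM$, we have
\begin{align*}
&X_{1j}[V_1,B_j]=\kappa\,(B\wedge\Xi^{(2)})_{1j},&&\Xi_1^{(2)}=\kappa^{-1}X_{12}V_1-\delta\pi M_1,\\
&X_{2j}[V_2,B_j]=\kappa\,(B\wedge\Xi^{(1)})_{2j},&&\Xi_2^{(1)}=\kappa^{-1}X_{21}V_2-\delta\pi M_2 .
\end{align*}
Moreover \eqref{formrel} gives $\Xi^{(2)}\wedge\Xi^{(1)}=\kappa^{-1}X_{12}\,\tP\wedge\tM-\kappa\delta\pi\,B\wedge C$, where $\rho_1,\rho_2$ are kept fixed. When the $B$'s are moved to the left, all terms which are not proportional to $\pi$ cancel, and
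\[
\frac{X_{12}}{\kappa^2\delta\pi}\,[V_1V_2+B_1C_2\,,B_3]=\frac{B_2M_1\Xi_3^{(1)}-B_3M_1\Xi_2^{(1)}}{X_{23}}-\frac{(B\wedge\Xi^{(2)})_{13}M_2}{X_{13}}-B_1[P_2,M_3].
\]
To obtain $\delta[\theta_{12},B_3]$, we must add the contribution of $M_1M_2$, which is
\[
-\frac{X_{12}}{q\kappa\delta}\bigg(\frac{(B\wedge\tM)_{13}M_2}{X_{13}}+\frac{M_1(B\wedge\tM)_{23}}{X_{23}}\bigg).
\]
We move the $B$'s to the left once more. We use $\rho_1-X_{12}/(q\kappa\delta)=X_1/\delta$ and $\rho_2+X_{12}/(q\kappa\delta)=X_2/\delta$, as well as $XM-\tM=\delta P$ and $(\tM\wedge\tM)_{23}=\delta X_{23}[P_2,M_3]$. The result is
\[
\delta\,[\theta_{12},B_3]=\frac{B_2(M_1\tP_3+P_1\tM_3)-B_3(M_1\tP_2+P_1\tM_2)}{X_{23}}-\delta Z_2^B .
\]
By \eqref{pencil}, $M_1\tP_j+P_1\tM_j=\tP_jM_1+\tM_jP_1$. The first term is therefore $\delta Z_1^B$, which proves \eqref{master} for $U=B$.

\paragraph{End of the proof.}
Let $\dd_U$ be the differential associated with $\cT=U$. Summing \eqref{master} over cyclic permutations gives $\dd_P\theta=\dd_B\theta=0$. For $\theta'_{12}=(X_1+X_2)\theta_{12}$ it gives $\dd_U\theta'=-\sum_{\rm cyc}X_{23}Z_1^U$, that is
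\[
\dd_P\theta'=-\frac{P\wedge B\wedge C}{q\delta},\qquad\dd_B\theta'=-\frac{B\wedge(\tP\wedge M+\tM\wedge P)}{\delta}.
\]
By \eqref{rel} and \eqref{formrel}, the form $\varpi=(q\,\tP\wedge M-q^{-1}\tM\wedge P)/(\kappa\delta)$ has the opposite differentials. Since $X_{12}s_{12}=(\tP\wedge M+\tM\wedge P)_{12}$, we have
\[
S^{(0)}=2\theta+\kappa^{-1}P\wedge M,\qquad S^{(1)}=2(\theta'+\varpi)-B\wedge C .
\]
Hence both forms are killed by $\dd_P$ and $\dd_B$. They are invariant under the flip, so they are also killed by $\dd_M$ and $\dd_C$. As $\dd$ is linear in $k$, they are closed for every $k$.\qed

\section{Proof of the relations \eqref{g0} and \eqref{g1}}\label{app-node}

After a permutation of the inhomogeneities, we may take $n=1$. We use the notation of \eqref{rec}, with $x=x(w)$, $K=K(w)$, $\cY=\cY_w(Y)$ and $\cZ=w\partial_w\cY$. A bar denotes the substitution $w\to1/w$. With $\mathsf A=\cY K$ and $\mathsf B=\bar K\bar\cY$, equation \eqref{rec} reads
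\begin{equation}\label{rec2}
[w^2]\,\cT(Y)=(Y-X^-)\,\mathsf A-(Y-X^+)\,\mathsf B .
\end{equation}
Let $K_a$ be the coefficient of $k_a$ in $K$. By \eqref{rec} and \eqref{qdet},
\[
\cT(X^-)\,t_a(X^+)=\mathfrak d_1\,\bar KK_a,\qquad t_a(X^-)\,\cT(X^+)=\mathfrak d_1\,\bar K_aK .
\]

We substitute $K_a$ for the left factor $t_a(X^+)$ in $\cN(X^+,Y)$ and in $s(X^+,Y)$, and we express the right factor by \eqref{rec}. Multiplying the $2\times2$ matrices, we find
\[
\frac{\cN}{\Pi}\mapsto-\frac1\delta\bigg(\frac{2[q/w^2]}{Y-X^-}\,\bar\cY+\bar\cZ\bigg),\qquad
s\mapsto\kappa x\,\bar\cY+(Y-X^-)\,\bar\cZ .
\]
Substituting instead $\bar K_a$ for the right factor in $\cN(Y,X^-)$ and $s(Y,X^-)$ gives the same formulae with $w\to1/w$. Define $\Sigma_r$ by
\[
\mathfrak d_1\Sigma_r=\cT(X^-)\,S^{(r)}(X^+,Y)+S^{(r)}(X^-,Y)\,\cT(X^+).
\]
We obtain
\[
\delta\,\Sigma_0=2[qw^2]\,\frac{Y-X^-}{Y-X^+}\,\mathsf A+2[q/w^2]\,\frac{Y-X^+}{Y-X^-}\,\mathsf B+(Y-X^-)\,\cZ K+(Y-X^+)\,\bar K\bar\cZ .
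\]
Using $X^++X^-=\delta x$ and $\kappa x-2[q/w^2]=\delta[w^2]$, we also obtain
\[
\Sigma_1=\delta x\,\Sigma_0+[w^2]^2\,\cT(Y).
\]

It remains to eliminate $\cZ$. The matrix $[w^2]\,w\partial_wK$ is the matrix $K$ with parameters
\[
k^\sharp=2xk-(xk_P+2k_M,\;xk_M+2k_P,\;0,\;0).
\]
The derivative of \eqref{rec2} is therefore
\[
w\partial_w\big([w^2]\cT(Y)\big)=2[q/w^2]\,\mathsf A+2[qw^2]\,\mathsf B+(Y-X^-)\,\cZ K+(Y-X^+)\,\bar K\bar\cZ+t_{k^\sharp}(Y).
\]
We subtract this from $\delta\Sigma_0$. By \eqref{rec2}, the terms in $\mathsf A$ and $\mathsf B$ combine into $-[w^2]\,\cT(Y)\,w\partial_w\log\phi_1$. Hence
\[
\delta\,\Sigma_0=[w^2]\,\phi_1\,w\partial_w\frac{\cT(Y)}{\phi_1}+(xk_P+2k_M)\,P(Y)+(xk_M+2k_P)\,M(Y).
\]
Taking mean values gives \eqref{g0} and \eqref{g1}.\qed

\begin{thebibliography}{99}

\bibitem{JimKKKM95} M. Jimbo, R. Kedem, T. Kojima, H. Konno and T. Miwa, \emph{XXZ chain with a boundary}, Nucl. Phys. B \textbf{441} (1995) 437.

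\bibitem{KitKMNST07} N. Kitanine, K. K. Kozlowski, J. M. Maillet, G. Niccoli, N. A. Slavnov and V. Terras, \emph{Correlation functions of the open XXZ chain I}, J. Stat. Mech. (2007) P10009.

\bibitem{NicT22} G. Niccoli and V. Terras, \emph{Correlation functions for open XXZ spin 1/2 quantum chains with unparallel boundary magnetic fields}, J. Phys. A \textbf{55} (2022) 405203.

\bibitem{NicT24} G. Niccoli and V. Terras, \emph{On correlation functions for the open XXZ chain with non-longitudinal boundary fields: the case with a constraint}, arXiv:2208.10097.

\bibitem{NicT26} G. Niccoli and V. Terras, \emph{On the gauge invariant boundary condition in open XXZ chains: SoV bases, elementary blocks and overlaps}, arXiv:2608.22365.

\bibitem{BarBR26} T. Bargheer, T. Batmunkh and P. Ryan, \emph{Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries}, arXiv:2610.27062.

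\bibitem{BooK01} H. E. Boos and V. E. Korepin, \emph{Quantum spin chains and Riemann zeta function with odd arguments}, J. Phys. A \textbf{34} (2001) 5311.

\bibitem{BooJMST06} H. Boos, M. Jimbo, T. Miwa, F. Smirnov and Y. Takeyama, \emph{Reduced qKZ equation and correlation functions of the XXZ model}, Commun. Math. Phys. \textbf{261} (2006) 245.

\bibitem{JimMS09} M. Jimbo, T. Miwa and F. Smirnov, \emph{Hidden Grassmann structure in the XXZ model III: introducing the Matsubara direction}, J. Phys. A \textbf{42} (2009) 304018.

\bibitem{Zam04} A. B. Zamolodchikov, \emph{Expectation value of composite field $T\bar T$ in two-dimensional quantum field theory}, arXiv:hep-th/0401146.

\bibitem{PozJT20} B. Pozsgay, Y. Jiang and G. Tak\'acs, \emph{$T\bar T$-deformation and long range spin chains}, arXiv:1911.11118.

\bibitem{Fuk26} K. Fukai, \emph{Calculating correlation functions in integrable spin chains from local conserved charges and currents}, arXiv:2611.20181.

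\bibitem{Poz20} B. Pozsgay, \emph{Algebraic construction of current operators in integrable spin chains}, Phys. Rev. Lett. \textbf{125} (2020) 070602.

\bibitem{Smi98} F. A. Smirnov, \emph{Structure of matrix elements in quantum Toda chain}, arXiv:math-ph/9805011.

\bibitem{NakS01} A. Nakayashiki and F. A. Smirnov, \emph{Cohomologies of affine Jacobi varieties and integrable systems}, arXiv:math-ph/0001017.

\bibitem{GarL76} H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976) 37.

\bibitem{Skl88} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375.

\bibitem{BasS10} P. Baseilhac and K. Shigechi, \emph{A new current algebra and the reflection equation}, Lett. Math. Phys. \textbf{92} (2010) 47.

\bibitem{Wan00} Y.-S. Wang, \emph{The reconstruction of local quantum operators for the boundary XXZ spin-1/2 Heisenberg chain}, J. Phys. A \textbf{33} (2000) 4009.

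\bibitem{FalKN14} S. Faldella, N. Kitanine and G. Niccoli, \emph{Complete spectrum and scalar products for the open spin-1/2 XXZ quantum chains with non-diagonal boundary terms}, J. Stat. Mech. (2014) P01011.

\bibitem{KitMN14} N. Kitanine, J. M. Maillet and G. Niccoli, \emph{Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from separation of variables}, J. Stat. Mech. (2014) P05015.

\bibitem{AufK12} B. Aufgebauer and A. Kl\"umper, \emph{Finite temperature correlation functions from discrete functional equations}, J. Phys. A \textbf{45} (2012) 345203.

\end{thebibliography}

\end{document}
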